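\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}[section]
\floatname{algorithm}{Algorithm}
\newcommand{\eps}{\varepsilon}

\title{Maximum cut and densest subgraph on proper circular-arc graphs\\ in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a maximum cut and a densest $k$-subgraph of a proper circular-arc graph with $n$ vertices can be found in $n^{O(\log^3 n)}$ time. Consequently, neither problem is NP-hard on unit interval graphs, unless every problem in NP is solvable in quasi-polynomial time. Their NP-hardness on this class was a long-standing question, and the best bound known to us for maximum cut was $2^{\tilde O(\sqrt n)}$. More precisely, our algorithm takes $2^{O(\log^4\omega)}n^{O(1)}$ time, where $\omega$ is the clique number. It also solves minimum and maximum bisection, sparsest $k$-subgraph, and maximum vertex coverage. The main step is a rigidity property of optimal solutions: the part of a solution that lies in a clique of consecutive vertices is determined by $O(\log^4\omega)$ bits.

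\vspace*{3mm}\noindent{\bf Keywords: maximum cut, densest $k$-subgraph, unit interval graphs, proper circular-arc graphs, round representations.}
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{maximum cut problem} asks for a set $X$ of vertices of a graph $G$ with as many edges as possible between $X$ and the other vertices. The \emph{densest $k$-subgraph problem} asks for a set of $k$ vertices that spans as many edges as possible. Both are NP-hard, and both are cases of the following \emph{selection problem}. The input is a graph $G$, a rational weight $w(v)$ for each vertex $v$, a sign $\sigma\in\{-1,1\}$, and an integer $k$. The output is a set $X$ of $k$ vertices that minimizes
\[
 f(X)=\sigma\,e(X)+\sum_{v\in X}w(v),
\]
where $e(X)$ is the number of edges with both ends in $X$.

In this article we study the selection problem on proper circular-arc graphs. A \emph{proper circular-arc (PCA) graph} is the intersection graph of a family of arcs of a circle, none of which contains another. With intervals of a line in place of arcs we obtain the \emph{proper interval (PIG) graphs}. These are the same as the \emph{unit interval graphs}~\cite{Roberts}, and all of them are PCA graphs.

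Johnson~\cite{Johnson} listed the complexity of maximum cut on interval graphs as an open problem in 1985. Adhikary et al.~\cite{ABMR} proved that it is NP-complete. The hardness was then extended to models with only four interval lengths by de Figueiredo et al.~\cite{FMOS}, and to models with two lengths by Barsukov and Roy~\cite{BR}. The case of one length was left open. Two polynomial algorithms for it have been published~\cite{BKN,BES}, and both turned out to be flawed~\cite{BFGKN,KMN}. The fastest correct algorithm that we know of is due to Kratochv\'il, Masa\v{r}\'ik, and Novotn\'a~\cite{KMN}. It takes $2^{\tilde O(\sqrt n)}$ time on graphs with $n$ vertices, a bound that is compatible with NP-hardness.

The densest $k$-subgraph problem has a similar history. Its complexity on interval graphs was left open by Corneil and Perl~\cite{CP} in 1984 and, as far as we know, it has remained open even for PIG graphs. Backer and Keil~\cite{BK} gave constant factor approximations for PIG graphs and bipartite permutation graphs, and Nonner~\cite{Nonner} gave an approximation scheme for interval graphs.

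We answer the question of NP-hardness for both problems on PIG graphs in the negative, under a standard complexity assumption. Writing $\omega$ for the clique number, we obtain:
\begin{itemize}
 \item a deterministic algorithm for the selection problem on PCA graphs, whose running time is $2^{O(\log^4\omega)}$ times a polynomial in the size of the input (Theorem~\ref{thm:main});
 \item $n^{O(\log^3n)}$ time algorithms for maximum cut, densest $k$-subgraph, and the other problems of Table~\ref{tab:problems}, on PCA graphs and on bipartite permutation graphs; and
 \item a proof that none of these problems is NP-hard on these classes, unless all of NP is solvable in quasi-polynomial time (Corollary~\ref{cor:main}).
\end{itemize}
We do not obtain a polynomial algorithm. Whether one exists remains open.

We represent PCA graphs as Soulignac~\cite{Soulignac} does in his dynamic recognition algorithm. He keeps the graph as a round representation, that is, a circular ordering together with a monotone map that tells where each neighborhood ends. A range of vertices can then be followed through the graph by applying this map to its two ends. He iterates this step to find the co-components of the graph, and he treats the co-bipartite graphs separately. We iterate the same step to obtain a sequence of cliques, called a strip, and the layers of his co-component search match those we use in the co-bipartite case. For PIG graphs, a strip is essentially the bubble model of Heggernes et al.~\cite{HMP}, which is also used in~\cite{BES,KMN}. The new ingredient is the description of optimal solutions along a strip, given in Section~\ref{sec:structure}.

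The article is organized as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:strips} reviews the algorithm of~\cite{KMN} and introduces strips. Section~\ref{sec:structure} proves the rigidity of optimal solutions, and Section~\ref{sec:layered} turns it into an algorithm for graphs that consist of a single strip. Section~\ref{sec:pca} reduces PCA graphs to that case. Section~\ref{sec:remarks} contains some further remarks.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $\overline G$ for the complement of $G$. Logarithms are in base $2$. For integers $a\le b$, the \emph{range} $[a,b)$ is the ordered set $a,a+1,\ldots,b-1$, and $(a,b]=[a+1,b+1)$. A \emph{prefix} of an ordered set is a possibly empty initial segment, and a \emph{suffix} is defined analogously.

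\subsection{Round representations}

It is convenient to unroll the circle. We name the vertices of $G$ by the integers modulo $n$, so that a range with at most $n$ elements is also an ordered set of vertices. A \emph{round representation} of $G$ is such a naming together with a nondecreasing map $U\colon\mathbb Z\to\mathbb Z$ such that $i<U(i)\le i+n$, $U(i+n)=U(i)+n$, and
\begin{equation}\label{eq:adj}
 \text{for } i<j<i+n,\quad i \text{ and } j \text{ are adjacent if and only if } j<U(i) \text{ or } i+n<U(j).
\end{equation}
The map $U$ is the \emph{right unreached} map of~\cite{Soulignac}, and $U^c$ denotes its $c$-th iterate.

Every PCA graph has a round representation. To see this, unroll a proper model onto the line, number the resulting intervals by their left ends, and let $U(i)$ be the first interval that begins after interval $i$ ends. The map is nondecreasing because the model is proper. Property~\eqref{eq:adj} holds because two arcs meet exactly when one contains the beginning of the other. A proper model can be computed from the graph in linear time~\cite{DHH}.

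\begin{observation}\label{obs:clique}
 Every range $[i,U(i))$ is a clique.
\end{observation}

\subsection{The selection problem}

The number of edges that leave $X$ is $\sum_{v\in X}d(v)-2e(X)$, and the number of edges with at least one end in $X$ is $\sum_{v\in X}d(v)-e(X)$. Thus, each problem of Table~\ref{tab:problems} is solved by at most $n+1$ instances of the selection problem.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
 \hline
 Problem & $\sigma$ & $w(v)$ & $k$\\ \hline
 Maximum cut & $1$ & $-d(v)/2$ & every value\\
 Maximum bisection & $1$ & $-d(v)/2$ & $\lfloor n/2\rfloor$\\
 Minimum bisection & $-1$ & $d(v)/2$ & $\lfloor n/2\rfloor$\\
 Densest $k$-subgraph & $-1$ & $0$ & given\\
 Sparsest $k$-subgraph & $1$ & $0$ & given\\
 Maximum vertex coverage & $1$ & $-d(v)$ & given\\ \hline
\end{tabular}
\caption{Some cases of the selection problem.}\label{tab:problems}
\end{table}

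Say that $X$ is \emph{optimal} when it minimizes $f$ among the sets of its own size. Say that $w$ is \emph{generic} when $w(u)-w(v)$ is not an integer for any two distinct vertices $u,v$.

From now on we assume that $w$ is generic. This loses no generality. Indeed, suppose $n\ge2$, let $M$ be a common denominator of the weights, and add $i/(Mn^2)$ to the weight of the $i$-th vertex, for $1\le i\le n$. The new weights are generic. The old values of $f$ are multiples of $1/M$, and each of them grows by less than $1/M$. Hence, a set that is optimal for the new weights is also optimal for the old ones.

\begin{observation}\label{obs:complement}
 The optimal sets for $G,w,\sigma$ are the optimal sets for $\overline G,w,-\sigma$.
\end{observation}

This holds because the numbers of edges that $X$ spans in $G$ and in $\overline G$ add up to $\binom{|X|}{2}$.

\section{Strips}\label{sec:strips}

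In this section we define the structure on which our algorithms work. We first recall the earlier approach, since we reuse its two dynamic programs.

\subsection{The subexponential algorithm: an overview}

The bubble model arranges the vertices of a PIG graph in a sequence of cliques, called columns, so that all the remaining edges join consecutive columns. There are two natural ways to process it. One can move from column to column, remembering the part of $X$ in the current column. This takes time exponential in the size of a column. Or one can traverse all the columns simultaneously, remembering how many vertices of $X$ have been seen in each. This takes time exponential in the number of columns. The algorithm in~\cite{KMN} tries all the subsets of the columns with at most $\sqrt n$ vertices, and applies the second method to the runs of larger columns between them.

We shall replace the family of all the subsets of a column with a short list of candidates. The list is computed by the second method, applied only to the $O(\log\omega)$ nearest columns.

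\subsection{Strips and their schedules}

A \emph{strip} of a graph $G$ is a sequence $C_0,\ldots,C_K$ of ordered, possibly empty, sets of vertices, called \emph{columns}, with the following properties.
\begin{enumerate}[(S1)]
 \item Each column is a clique or an independent set, and two columns whose indices differ by $1$ or $2$ are disjoint.
 \item For $0\le c<K$, the neighbors in $C_{c+1}$ of each $v\in C_c$ form a prefix of $C_{c+1}$. This prefix never shrinks as $v$ advances along $C_c$.
 \item For $0<c<K$, each vertex outside $C_{c-1}\cup C_c\cup C_{c+1}$ is adjacent either to all or to none of the vertices of $C_c$.
\end{enumerate}
The columns $C_c$ with $0<c<K$ are \emph{inner}. A strip need not cover $G$. It may also wind around $G$, so that a vertex occurs in several columns. Each occurrence is a \emph{slot}, and we regard the columns as disjoint sets of slots. A slot inherits the weight and the neighbors of its vertex. A set $X$ of vertices also stands for the set of slots whose vertices belong to $X$.

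A \emph{schedule} is a numbering of the slots by $1,\ldots,T$ that respects the order of each column and such that, for $u\in C_c$ and $v\in C_{c+1}$,
\begin{equation}\label{eq:schedule}
 u \text{ and } v \text{ are adjacent if and only if } v<u.
\end{equation}

\begin{lemma}\label{lem:schedule}
 Every strip has a schedule, and one can be computed in polynomial time.
\end{lemma}

\begin{proof}
 Suppose $C_0,\ldots,C_c$ have been arranged. By (S2), the neighbors in $C_c$ of a slot $v\in C_{c+1}$ form a suffix of $C_c$, and this suffix never grows as $v$ advances. Process the slots $v$ of $C_{c+1}$ in order. Insert $v$ immediately before its first neighbor in $C_c$, or at the very end if it has none. This respects the order of $C_{c+1}$ and yields~\eqref{eq:schedule}.
\end{proof}

We fix a schedule, identify each slot with its number, and refer to $0,\ldots,T$ as \emph{times}. For a set of slots $Y$, let $S^Y_c(t)$ be the number of slots of $Y\cap C_c$ that are at most $t$. The \emph{field} of a slot $v$ of an inner column $C_c$ is
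\[
 h^Y(v)=w(v)+\sigma\left(S^Y_{c+1}(v)-S^Y_{c-1}(v)\right).
\]

Let $X$ and $X'$ be sets of vertices. Say that $X'$ is an \emph{exchange} of $X$ in one or two given columns when $X$ and $X'$ agree outside these columns and have equally many vertices in each of them. In particular, $|X'|=|X|$. We write $\delta(v)=[v\in X']-[v\in X]$, where $[\cdot]$ is the indicator of a condition.

\begin{lemma}\label{lem:exchange}
 If $X'$ is an exchange of $X$ in two inner columns $C_c$ and $C_{c+1}$, then
 \[
  f(X')-f(X)=\sum_{v\in C_c\cup C_{c+1}}\delta(v)h^X(v)+\sigma\sum_{\substack{u\in C_c,\ v\in C_{c+1}\\ v<u}}\delta(u)\delta(v).
 \]
 If $X'$ is an exchange of $X$ in one inner column $C_c$, then $f(X')-f(X)=\sum_{v\in C_c}\delta(v)h^X(v)$.
\end{lemma}

\begin{proof}
 By (S1), $X$ and $X'$ span equally many edges inside each exchanged column. Any other edge $uv$ contributes
 \[
  \delta(u)[v\in X]+\delta(v)[u\in X]+\delta(u)\delta(v)
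 \]
 to $e(X')-e(X)$. By~\eqref{eq:schedule}, the products $\delta(u)\delta(v)$ give the second sum of the statement, and they vanish when only one column is exchanged.

 The remaining terms add up to $\sum_v\delta(v)r(v)$, where $r(v)$ counts the neighbors of $v$ in $X$ outside the column of $v$. If $v$ lies in the inner column $C_d$, then~\eqref{eq:schedule} and (S3) show that
 \[
  r(v)=S^X_{d+1}(v)+|X\cap C_{d-1}|-S^X_{d-1}(v)+r_d,
 \]
 where $r_d$ does not depend on $v$. The terms that do not depend on $v$ cancel, because $\delta$ adds up to zero on $C_d$. Multiplying by $\sigma$ and adding the change of weight completes the proof.
\end{proof}

\section{The structure of optimal sets}\label{sec:structure}

Let $s\ge2$, $m=\lceil\log(s+1)\rceil$, and $D=2m$. An \emph{$s$-window} is a strip $C_0,\ldots,C_{2D}$ whose columns have at most $s$ vertices each. We call $C_D$ its \emph{middle column}. Throughout this section we fix an $s$-window, a schedule, and an optimal set $X$.

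The goal is to show that $X\cap C_D$ is determined by $O(\log^4s)$ bits. In Section~\ref{subsec:one} we see that $X$ is cut out of each column by a threshold on the fields. In Section~\ref{subsec:two} we show that two consecutive columns cannot both have many interleaved slots, inside and outside $X$, that are close to their thresholds. In Section~\ref{subsec:sketch} we deduce that any deviation from $X$ that respects the thresholds and a few counts must double every two columns.

\subsection{Exchanges in one column}\label{subsec:one}

The \emph{threshold} $\tau_c$ of an inner column $C_c$ is the maximum of $h^X$ over $X\cap C_c$, with $\tau_c=-\infty$ when $X\cap C_c$ is empty.

\begin{lemma}\label{lem:threshold}
 A slot $v$ of an inner column $C_c$ belongs to $X$ if and only if $h^X(v)\le\tau_c$.
\end{lemma}

\begin{proof}
 Let $u\in X\cap C_c$ and $v\in C_c\setminus X$. Replacing $u$ with $v$ is an exchange, thus $h^X(v)-h^X(u)\ge0$ by Lemma~\ref{lem:exchange}. This difference is $w(v)-w(u)$ plus an integer, so it is not zero.
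\end{proof}

Define the \emph{cost} of $v\in C_c$ as $g(v)=|h^X(v)-\tau_c|$. In an exchange, $\delta$ adds up to zero on $C_c$, so $h^X(v)$ can be replaced with $h^X(v)-\tau_c$ in Lemma~\ref{lem:exchange}. Lemma~\ref{lem:threshold} then gives the following.

\begin{observation}\label{obs:cost}
 In Lemma~\ref{lem:exchange}, the sum of the terms $\delta(v)h^X(v)$ equals the total cost of the slots of the exchanged columns with $\delta(v)\ne0$.
\end{observation}

\subsection{Exchanges in two columns}\label{subsec:two}

A \emph{scale} is a power of two between $1$ and $8s$. For an inner column $C_c$, a scale $\alpha$, and a range of slots $J$, consider the two \emph{classes}
\[
 \{v\in C_c\cap X\mid g(v)\le\alpha\}\qquad\text{and}\qquad\{v\in C_c\setminus X\mid g(v)\le\alpha\}.
\]
Count the slots of each class that lie in $J$, and let $\mu_c(\alpha,J)$ be the smaller of the two counts.

In the next two lemmas, $C_c$ and $C_{c+1}$ are inner columns and $\alpha,\beta$ are scales. Say that $J$ is \emph{rich} when $\mu_c(\alpha,J)\ge5\beta$ and $\mu_{c+1}(\beta,J)\ge5\alpha$.

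\begin{lemma}\label{lem:rich}
 There are no four pairwise disjoint rich ranges.
\end{lemma}

\begin{proof}
 Suppose $J_1,J_2,J_3,J_4$ are disjoint and rich, and appear in this order. Choose $P_1\subseteq C_c\cap J_1$ and $P_3\subseteq C_c\cap J_3$, each formed by $5\beta$ slots of cost at most $\alpha$, one inside $X$ and the other disjoint from $X$. Likewise, choose $Q_2\subseteq C_{c+1}\cap J_2$ and $Q_4\subseteq C_{c+1}\cap J_4$, each formed by $5\alpha$ slots of cost at most $\beta$, one inside $X$ and the other disjoint from $X$. Let $X'$ be obtained by changing the membership of all the chosen vertices. Then $X'$ is an exchange of $X$ in $C_c$ and $C_{c+1}$.

 A chosen slot of $C_{c+1}$ precedes a chosen slot of $C_c$ exactly when the former is in $Q_2$ and the latter is in $P_3$. By richness, we are free to decide which of $P_1,P_3$ and which of $Q_2,Q_4$ lie in $X$. Decide so that $\sigma\delta(u)\delta(v)=-1$ for $u\in P_3$ and $v\in Q_2$. By Lemma~\ref{lem:exchange} and Observation~\ref{obs:cost},
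 \[
  f(X')-f(X)\le 10\beta\cdot\alpha+10\alpha\cdot\beta-25\alpha\beta<0,
 \]
 which contradicts the optimality of $X$.
\end{proof}

\begin{lemma}\label{lem:marks}
 It is possible to mark at most $163$ slots in such a way that every range $J$ without marked slots satisfies
 \[
  \mu_c(\alpha,J)\le\beta/8\qquad\text{or}\qquad\mu_{c+1}(\beta,J)\le\alpha/8.
 \]
\end{lemma}

\begin{proof}
 Starting with the range of all the slots, repeatedly cut off the shortest rich prefix and mark its last slot. By Lemma~\ref{lem:rich}, at most three slots get marked. The unmarked slots form at most four ranges, none of which is rich.

 Let $I$ be one of these ranges, and suppose $\mu_c(\alpha,I)<5\beta$. Then one of the two classes of $C_c$ has fewer than $5\beta$ slots in $I$. Mark every $(\lfloor\beta/8\rfloor+1)$-th of them. This takes fewer than $40$ marks, and each unmarked subrange of $I$ contains at most $\beta/8$ slots of that class. Otherwise, $\mu_{c+1}(\beta,I)<5\alpha$, and we do the same with a class of $C_{c+1}$ and $\alpha$ in place of $\beta$.
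\end{proof}

\subsection{Sketches}\label{subsec:sketch}

For $2\le c\le2D-2$, apply Lemma~\ref{lem:marks} to the pairs $C_{c-1},C_c$ and $C_c,C_{c+1}$, once for every ordered pair of scales. Let $M_c$ be the set of all the slots so marked. The \emph{checkpoints} of $c$ are the times $0$ and $T$, and the times $v-1$ and $v$ for each $v\in M_c$. There are $O(\log s)$ scales, thus $c$ has $O(\log^2s)$ checkpoints.

The \emph{sketch} of $X$ consists of the thresholds of the inner columns and, for each $2\le c\le2D-2$, the checkpoints $t$ of $c$ together with the counts $S^X_{c-1}(t)$, $S^X_c(t)$, and $S^X_{c+1}(t)$. A set of slots $Y$ \emph{fits} the sketch when:
\begin{enumerate}[(F1)]
 \item a slot $v$ of an inner column $C_c$ belongs to $Y$ if and only if $h^Y(v)\le\tau_c$, and
 \item $S^Y_d(t)$ has the recorded value whenever $t$ is a checkpoint of $c$ and $|d-c|\le1$.
\end{enumerate}
By Lemma~\ref{lem:threshold}, $X$ fits its own sketch. We stress that a fitting set $Y$ is not required to be optimal. It need not even treat two slots of the same vertex alike.

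For a set $Y$ that fits the sketch of $X$, write
\[
 \Delta_c(t)=|S^X_c(t)-S^Y_c(t)|\qquad\text{and}\qquad E_c=\max_t\Delta_c(t).
\]

\begin{lemma}\label{lem:doubling}
 If\/ $2\le c\le2D-2$ and $E_c>0$, then $\max\{E_{c-2},E_{c+2}\}\ge2E_c$.
\end{lemma}

\begin{proof}
 By (F2), a time at which $\Delta_c$ equals $E_c$ lies strictly between two consecutive checkpoints $t<t'$ of $c$. Let $J=(t,t']$. This range has at least two slots. It contains no $v\in M_c$, because both $v-1$ and $v$ would be checkpoints. For $|d-c|\le2$, let $\eps_d$ be the maximum of $\Delta_d$ over $J$. Thus, $\eps_c=E_c$ and $\eps_d\le E_d\le s$.

 Let $d\in\{c-1,c,c+1\}$, and suppose $v\in C_d\cap J$ belongs to exactly one of $X$ and $Y$. By Lemma~\ref{lem:threshold} and (F1), one of $h^X(v)$ and $h^Y(v)$ is at most $\tau_d$ and the other is greater than $\tau_d$. Therefore,
 \begin{equation}\label{eq:cheap}
  g(v)\le|h^X(v)-h^Y(v)|\qquad\text{and}\qquad0<|h^X(v)-h^Y(v)|\le\eps_{d-1}+\eps_{d+1}.
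 \end{equation}
 By (F2), $\Delta_d(t)=\Delta_d(t')=0$. So, $X\setminus Y$ and $Y\setminus X$ have the same number of slots in $C_d\cap J$, and this number is at least $\eps_d$. The former slots are inside $X$, the latter are outside $X$, and all of them satisfy~\eqref{eq:cheap}. Hence,
 \begin{equation}\label{eq:mu}
  \mu_d(\gamma,J)\ge\eps_d\qquad\text{for every scale }\gamma\ge\eps_{d-1}+\eps_{d+1}.
 \end{equation}

 Suppose, to obtain a contradiction, that $\eps_{c-2}$ and $\eps_{c+2}$ are both less than $2\eps_c$. Let $\rho=\eps_{c-1}+\eps_{c+1}$. Since $\eps_c>0$, the sets $X$ and $Y$ differ on $C_c\cap J$, thus $\rho\ge1$ by~\eqref{eq:cheap}. Choose scales $\alpha$ and $\beta$ with
 \[
  \rho\le\alpha<2\rho\qquad\text{and}\qquad3\eps_c\le\beta<6\eps_c.
 \]
 By~\eqref{eq:mu}, $\mu_c(\alpha,J)\ge\eps_c>\beta/8$.

 Now let $d\in\{c-1,c+1\}$. Then $\eps_{d-1}+\eps_{d+1}\le3\eps_c\le\beta$, so~\eqref{eq:mu} gives $\mu_d(\beta,J)\ge\eps_d$. The range $J$ avoids the marks that Lemma~\ref{lem:marks} provides for the columns $C_c$ and $C_d$, with scale $\alpha$ for $C_c$ and scale $\beta$ for $C_d$. Since $\mu_c(\alpha,J)>\beta/8$, that lemma implies $\mu_d(\beta,J)\le\alpha/8$. Consequently, both $\eps_{c-1}$ and $\eps_{c+1}$ are at most $\alpha/8$. But then $\rho\le\alpha/4<\rho/2$, which is impossible.
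\end{proof}

\begin{theorem}\label{thm:rigid}
 If $X$ is optimal and $Y$ fits the sketch of $X$, then $Y\cap C_D=X\cap C_D$.
\end{theorem}

\begin{proof}
 Otherwise, $E_D\ge1$. Starting from $c_0=D$, Lemma~\ref{lem:doubling} yields indices $c_1,\ldots,c_m$ with $|c_j-D|\le2j$ and $E_{c_j}\ge2^j$. The lemma applies at each step because $|c_j-D|\le D-2$ for $j<m$. Thus $E_{c_m}\ge2^m>s$, whereas $C_{c_m}$ has at most $s$ slots.
\end{proof}

\section{Selection on layered graphs}\label{sec:layered}

In this section we convert Theorem~\ref{thm:rigid} into an algorithm. We first list the candidates for one column, and then we combine the lists of all the columns. Time bounds count arithmetic operations, which are always applied to numbers of polynomial length.

\subsection{The candidates for a column}

A \emph{formal sketch} of an $s$-window is any collection of data with the format of a sketch. That is, each $\tau_c$ is either $-\infty$ or $w(v)+z$ for some $v\in C_c$ and some integer $z$ with $|z|\le s$. Each $c$ has at most as many checkpoints as the construction in Section~\ref{subsec:sketch} allows, and each recorded count is an integer between $0$ and $s$. Conditions (F1) and (F2) make sense for formal sketches.

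Algorithm~\ref{alg:list} tries every formal sketch. The \emph{state} of a set $Y\subseteq\{1,\ldots,t\}$ is the vector $(S^Y_0(t),\ldots,S^Y_{2D}(t))$.

\begin{algorithm}
\caption{Candidates for the middle column.}\label{alg:list}
\textbf{Input:} an $s$-window, the weights $w$, and the sign $\sigma$.

\textbf{Output:} a list of subsets of $C_D$ that contains $X\cap C_D$ for every optimal set $X$.
\begin{enumerate}[\bf 1.]
 \item Compute a schedule. Then execute Steps 2--4 for each formal sketch.
 \item Set $\mathcal Y:=\{\emptyset\}$.
 \item For $t=1,\ldots,T$:
 \begin{enumerate}[(a)]
  \item Replace each $Y\in\mathcal Y$ with the two sets $Y$ and $Y\cup\{t\}$.
  \item Discard the sets that violate (F1) at slot $t$ or (F2) at time $t$.
  \item Keep only one set for each state.
 \end{enumerate}
 \item If $\mathcal Y\ne\emptyset$, then add $Y\cap C_D$ to the list, for one arbitrary $Y\in\mathcal Y$.
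\end{enumerate}
\end{algorithm}

For the correctness, observe that the tests of Step~3(b) depend only on the state at time $t$ and on whether $t\in Y$. So, two sets with the same state admit the same continuations, and Step~3(c) does no harm. When the formal sketch is the sketch of an optimal set $X$, a fitting set exists, namely $X$. Hence, Step~4 finds some fitting set $Y$, and $Y\cap C_D=X\cap C_D$ by Theorem~\ref{thm:rigid}.

With respect to the time complexity, note that $T\le(2D+1)s$. Each threshold, checkpoint, and count of a formal sketch is therefore described by $O(\log s)$ bits. There are $O(\log s)$ columns with $O(\log^2s)$ checkpoints each, so there are $2^{O(\log^4s)}$ formal sketches. For each of them, Step~3 handles at most $(s+1)^{2D+1}=2^{O(\log^2s)}$ states at a time.

\begin{lemma}\label{lem:list}
 Given an $s$-window, a list of $2^{O(\log^4s)}$ sets that contains $X\cap C_D$ for every optimal set $X$ can be computed in $2^{O(\log^4s)}n^{O(1)}$ time.
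\end{lemma}

\subsection{Combining the columns}

A \emph{layering} of $G$ is a strip whose columns are nonempty, partition $V(G)$, and are such that every edge lies inside a column or joins two consecutive columns.

\begin{theorem}\label{thm:layered}
 Given a layering of $G$ whose columns have at most $s$ vertices, the selection problem on $G$ can be solved in $2^{O(\log^4s)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
 Let $C_0,\ldots,C_K$ be the layering, and put $C_c=\emptyset$ for every other integer $c$. Then $C_{c-D},\ldots,C_{c+D}$ is an $s$-window with middle column $C_c$. Apply Lemma~\ref{lem:list} to it, for each $0\le c\le K$, to obtain a list $\mathcal L_c$.

 For $Y\in\mathcal L_c$ and $0\le j\le k$, let $F(c,Y,j)$ be the minimum of $f$ over the sets $X\subseteq C_0\cup\dots\cup C_c$ such that $|X|=j$, $X\cap C_c=Y$, and $X\cap C_d\in\mathcal L_d$ for every $d<c$. The minimum over an empty family, or for negative $j$, is $+\infty$. Thus, $F(0,Y,j)$ is $f(Y)$ when $j=|Y|$, and it is $+\infty$ otherwise. Since no edge skips a column, for $c>0$ we have
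 \[
  F(c,Y,j)=\min_{Y'\in\mathcal L_{c-1}}\bigl\{F(c-1,Y',j-|Y|)+f(Y\cup Y')-f(Y')\bigr\}.
 \]
 An optimal set of size $k$ meets each column in a member of its list. Hence, the minimum of $F(K,Y,k)$ over $Y\in\mathcal L_K$ is the optimum value, and a set that attains it is found by tracing back the recurrence. The time spent is polynomial in $n$ and in the lengths of the lists.
\end{proof}

\section{Selection on proper circular-arc graphs}\label{sec:pca}

Let $G$ be a PCA graph with a round representation $U$. The plan is to find a window whose middle column separates $G$ in a useful way: what remains after removing it, or else the complement of what remains, has a layering. Section~\ref{subsec:round strips} builds the windows, Section~\ref{subsec:layerings} builds the layerings, and Section~\ref{subsec:algorithm} puts them together.

\subsection{Strips of a round representation}\label{subsec:round strips}

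As in~\cite{Soulignac}, we follow a range by applying $U$ to its two ends.

\begin{lemma}\label{lem:round strip}
 Let $a,b$ be integers such that $a\le b\le U(a)$ and $U^2(b)\le a+n$. Then, for every $K$, the ranges $C_c=[U^c(a),U^c(b))$ with $0\le c\le K$ form a strip of $G$, and each of them is a clique.
\end{lemma}

\begin{proof}
 Write $a_c=U^c(a)$ and $b_c=U^c(b)$. Applying $U^c$ to the hypotheses, we obtain for every $c\ge0$ that
 \begin{equation}\label{eq:chain}
  a_c\le b_c\le a_{c+1}\le b_{c+1}\le a_{c+2}\le b_{c+2}\le a_c+n.
 \end{equation}
 So, three consecutive columns are disjoint as sets of vertices. Also, $C_c\subseteq[a_c,U(a_c))$ is a clique by Observation~\ref{obs:clique}. This proves (S1).

 For (S2), let $i\in C_c$ and $j\in C_{c+1}$. Then $i<j<i+n$ and $U(j)\le b_{c+2}\le i+n$ by~\eqref{eq:chain}. By~\eqref{eq:adj}, $i$ and $j$ are adjacent if and only if $j<U(i)$. Since $U$ is nondecreasing, (S2) follows.

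 For (S3), let $c>0$ and $i\in C_c$. Represent a vertex outside $C_{c-1}\cup C_c\cup C_{c+1}$ by an integer $y\in[a_{c-1},a_{c-1}+n)$, and consider the following cases.
 \begin{description}
  \item[Case 1:] $y\in[b_{c-1},a_c)$. Then $y<i<b_c\le U(y)$, so $y$ is adjacent to $i$.
  \item[Case 2:] $y\in[b_c,a_{c+1})$. Then $i<y<a_{c+1}\le U(i)$, so $y$ is adjacent to $i$.
  \item[Case 3:] $y\in[b_{c+1},a_{c-1}+n)$. Then $U(i)\le b_{c+1}\le y$ and $U(y)\le a_c+n\le i+n$, so $y$ is not adjacent to $i$.
 \end{description}
 In no case does the outcome depend on $i$.
\end{proof}

\subsection{Layerings of the remaining graph}\label{subsec:layerings}

\begin{lemma}\label{lem:straight}
 For every integer $z$, the graph $G\setminus[z,U(z))$ has a layering whose columns are contained in the ranges $[U^c(z),U^{c+1}(z))$, and it can be computed in polynomial time.
\end{lemma}

\begin{proof}
 The remaining vertices form the range $R=[U(z),z+n)$. If $i<j$ belong to $R$, then $U(j)\le U(z)+n\le i+n$. By~\eqref{eq:adj}, $i$ and $j$ are adjacent if and only if $j<U(i)$. Take as columns the nonempty sets $R\cap[U^c(z),U^{c+1}(z))$, for $c\ge1$. They are cliques, and they satisfy (S2) because $U$ is nondecreasing. Finally, a vertex $i$ of the $c$-th column has $U(i)\le U^{c+2}(z)$, so no edge skips a column.
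\end{proof}

For the co-bipartite case we work in the complement. A \emph{strong ordering} of a bipartite graph is an ordering of each of its sides $P$ and $Q$ such that, for $p<p'$ in $P$ and $q<q'$ in $Q$, if $pq'$ and $p'q$ are edges, then so are $pq$ and $p'q'$. Spinrad et al.~\cite{SBS} proved that the bipartite graphs with a strong ordering are exactly the bipartite permutation graphs, and that such an ordering can be found in linear time.

\begin{lemma}\label{lem:strong}
 Let $p\le q\le r\le p+n$. If $P=[p,q)$ and $Q=[q,r)$ are cliques of $G$, then their orders form a strong ordering of the bipartite graph $\overline G[P\cup Q]$.
\end{lemma}

\begin{proof}
 By~\eqref{eq:adj}, $i\in P$ and $j\in Q$ are adjacent in $\overline G$ if and only if $U(i)\le j$ and $U(j)\le i+n$. Let $i<i'$ and $j<j'$, and suppose $ij'$ and $i'j$ are edges of $\overline G$. Then
 \[
  U(i)\le U(i')\le j<j'\qquad\text{and}\qquad U(j)\le U(j')\le i+n<i'+n.
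 \]
 Therefore, $ij$ and $i'j'$ are edges of $\overline G$ as well.
\end{proof}

The columns in the next lemma are the layers of a breadth-first search. On the complement of a round graph, this is the search that finds a co-component in~\cite{Soulignac}. The layered structure of bipartite permutation graphs is known~\cite{BL}; we include the proof of the form that we need.

\begin{lemma}\label{lem:bfs}
 A bipartite graph $H$ with a given strong ordering has a layering that can be computed in polynomial time.
\end{lemma}

\begin{proof}
 Layerings of the components can be concatenated, so suppose $H$ is connected and has at least two vertices. Let $C_c$ be the set of vertices at distance $c$ from the first vertex of $P$, with the inherited order. These sets are independent and no edge skips one of them. It remains to prove (S2).

 We claim that the neighborhood of a prefix of one side is a prefix of the other side. Indeed, let $u$ be in the prefix, $v'\in N(u)$, and $v<v'$. The vertex $v$ has some neighbor $u'$. Either $u'$ is in the prefix, or $u<u'$ and the strong ordering makes $v$ adjacent to $u$. This proves the claim. By induction, $C_c\cup C_{c-2}\cup\cdots$ is a prefix of its side for every $c$. In particular, all of $C_{c-1}$ precedes all of $C_{c+1}$.

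 Let $u<u'$ belong to $C_c$, and let $v\in C_{c+1}$ be adjacent to $u$. Then $c\ge1$, and $u'$ has a neighbor $y\in C_{c-1}$. Since $y<v$, the strong ordering applied to $uv$ and $u'y$ shows that $u'v$ is an edge. So, the neighborhoods in $C_{c+1}$ never shrink along $C_c$.

 Finally, let $v<v'$ belong to $C_{c+1}$, and let $u\in C_c$ be adjacent to $v'$. The vertex $v$ has a neighbor $u'\in C_c$. If $u'\le u$, then $uv$ is an edge by the previous paragraph. If $u<u'$, then $uv$ is an edge by the strong ordering. Thus, these neighborhoods are prefixes.
\end{proof}

\subsection{The algorithm}\label{subsec:algorithm}

Algorithm~\ref{alg:pca} chooses the window according to the position of $n$ among $U^2(0)$ and $U^3(0)$.

\begin{algorithm}
\caption{Selection on a PCA graph.}\label{alg:pca}
\textbf{Input:} a round representation $U$ of $G$, generic weights $w$, a sign $\sigma$, and $0\le k\le n$.

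\textbf{Output:} an optimal set with $k$ vertices.
\begin{enumerate}[\bf 1.]
 \item Set $s:=3\max_i(U(i)-i)$ and $D:=2\lceil\log(s+1)\rceil$.
 \item If $U^2(0)\ge n$, then set $Z:=\emptyset$ and $\mathcal L:=\{\emptyset\}$, and go to Step~5.
 \item If $U^3(0)\le n$, then set $a:=0$ and $b:=U(0)$. Otherwise, set $a:=U^2(0)$ and $b:=n$.
 \item Apply Algorithm~\ref{alg:list} to the window $C_c=[U^c(a),U^c(b))$, $0\le c\le2D$. Let $Z$ be its middle column and $\mathcal L$ be the resulting list.
 \item For each $Y\in\mathcal L$ with $0\le k-|Y|\le n-|Z|$, use Theorem~\ref{thm:layered} to find an optimal set $X_Y$ of size $k-|Y|$ in $G\setminus Z$, for the weights $w(v)+\sigma|N(v)\cap Y|$.
 \item Output a set $Y\cup X_Y$ of minimum value.
\end{enumerate}
\end{algorithm}

For the correctness, we verify that Step~4 is applied to an $s$-window and that Step~5 has a layering available, with columns of size at most $s$.
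\begin{description}
 \item[Case 1:] $U^2(0)\ge n$. Then $G$ is covered by the cliques $[0,U(0))$ and $[U(0),n)$, so $n\le s$. By Lemmas~\ref{lem:strong} and~\ref{lem:bfs}, $\overline G$ has a layering.
 \item[Case 2:] $U^3(0)\le n$. Then $b=U(a)$ and $U^2(b)\le a+n$, so Lemma~\ref{lem:round strip} provides the window. Its middle column is $Z=[z,U(z))$ for $z=U^D(0)$. By Lemma~\ref{lem:straight}, $G\setminus Z$ has a layering. All the columns involved lie in ranges $[i,U(i))$, thus they have at most $s$ vertices.
 \item[Case 3:] $U^2(0)<n<U^3(0)$. Then $n\le s$. Also, $a\le b\le U(a)$ and $U^2(b)=a+n$, so Lemma~\ref{lem:round strip} provides the window. For $z=U^D(0)$, its middle column is $Z=[U^2(z),z+n)$. The remaining vertices form the two cliques $[z,U(z))$ and $[U(z),U^2(z))$. By Lemmas~\ref{lem:strong} and~\ref{lem:bfs}, the complement of $G\setminus Z$ has a layering.
\end{description}
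In Cases 1 and 3, Theorem~\ref{thm:layered} is applied to the complement, as Observation~\ref{obs:complement} allows. The weights of Step~5 are generic, because they differ from $w$ by integers. The value of a set $X'\subseteq V(G)\setminus Z$ for these weights is $f(Y\cup X')-f(Y)$. Hence, $Y\cup X_Y$ is a best set of size $k$ among those that meet $Z$ in $Y$. By Lemma~\ref{lem:list}, some $Y\in\mathcal L$ is the intersection of $Z$ with an optimal set of size $k$. Therefore, Algorithm~\ref{alg:pca} is correct.

As for the time complexity, $s\le3\omega$ by Observation~\ref{obs:clique}. Step~4 and each of the $2^{O(\log^4s)}$ iterations of Step~5 take $2^{O(\log^4s)}n^{O(1)}$ time. The main theorem follows.

\begin{theorem}\label{thm:main}
 The selection problem on a PCA graph with clique number $\omega$ can be solved deterministically in time $2^{O(\log^4\omega)}$ times a polynomial in the size of the input.
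\end{theorem}

\begin{corollary}\label{cor:main}
 Each problem of Table~\ref{tab:problems} can be solved in $n^{O(\log^3n)}$ time on PCA graphs, and in particular on unit interval graphs, as well as on bipartite permutation graphs. If any of these problems is NP-hard on any of these classes, then every problem in NP is solvable in quasi-polynomial time.
\end{corollary}

\begin{proof}
 For PCA graphs, apply Theorem~\ref{thm:main} with $\omega\le n$. For bipartite permutation graphs, compute a strong ordering and apply Lemma~\ref{lem:bfs} and Theorem~\ref{thm:layered} with $s=\max\{n,2\}$. The last statement holds because a polynomial reduction composed with a quasi-polynomial algorithm is a quasi-polynomial algorithm.
\end{proof}

\section{Further remarks}\label{sec:remarks}

A quasi-polynomial algorithm for satisfiability would refute the exponential time hypothesis~\cite{IPZ}. Under that hypothesis, Corollary~\ref{cor:main} and the theorem of Barsukov and Roy~\cite{BR} locate the boundary of NP-hardness for maximum cut on interval graphs: the problem is NP-hard with two interval lengths, and it is not NP-hard with one. Our argument uses the absence of nested intervals through (S2), which asks for a single order of each column that is compatible with both adjacent columns.

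Theorem~\ref{thm:main} gives polynomial time whenever $\log\omega=O(\log^{1/4}n)$, whereas trying all the subsets of each column does so only for $\omega=O(\log n)$. We do not know whether maximum cut or densest $k$-subgraph is polynomial on all PIG graphs. Of the four logarithms in our exponent, one counts the columns of a window, two count the pairs of scales, and one is the length of a checkpoint. A polynomial algorithm along these lines would need candidate lists of polynomial length.

Finally, we have only considered partitions into two parts. With three or more parts, two solutions can differ by a cyclic movement of vertices among the parts. The count that leads to~\eqref{eq:mu} does not apply to such a difference. It would be interesting to know whether Theorem~\ref{thm:rigid} has an analogue in that setting.

\end{document}
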